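\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\goal}{\mathsf{goal}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pre}{\operatorname{Pre}}
\newcommand{\Range}{\mathsf{Range}}
\newcommand{\pmin}{p_{\min}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FF}{\mathbf{F}}
\begin{document}

\title{The Exact Complexity of Model--Checking Quantum Protocols on a Fixed Number of Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the complexity of checking that a quantum protocol succeeds with probability one under every scheduler. The protocol has finite classical control and a quantum register of fixed size, and the scheduler sees measurement outcomes. When the only gates are $\mathsf{CNot}$, Hadamard and the Pauli operators, the register has finitely many reachable states and the problem is solvable in polynomial time.

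We remove the restriction on gates. For arbitrary operations on a register of dimension $d$, the problem is \textsc{exptime}--complete when $d=2$, and complete for level $\FF_d$ of the fast--growing hierarchy for every $d\geq3$. For $n$ qubits with standard--basis measurements, the gates above and the $T$ gate, it is \textsc{exptime}--complete when $n=2$ and $\FF_{2^{n-1}}$--complete for every $n\geq3$. Thus one extra gate takes three--qubit verification from polynomial time to beyond \textsc{tower}. The lower bounds hold even when the minimum probability of success is promised to be $0$ or $1$.
\end{abstract}

\section{Introduction}

Superdense coding, teleportation and the first quantum error--correcting codes were discovered in the 1990s. Each consists of a handful of qubits driven by a classical program, which makes them natural candidates for automatic verification. In 2005, Gay, Nagarajan and Papanikolaou \cite{GNP05} verified such protocols with the probabilistic model--checker \textsc{prism}. They listed a finite set of two-- or three--qubit states closed under $\mathsf{CNot}$, Hadamard and the Pauli operators, numbered these states, and checked properties of the form
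\begin{equation}\label{eq:prop}
\mathrm{P}\geqslant1\,[\,\mathbf{true}\ \mathcal{U}\ \goal\,].
\end{equation}

This paper studies the same property when no finite closed set of states exists. That happens as soon as one adds the gate $T=\operatorname{diag}(1,e^{i\pi/4})$. We allow loops and nondeterminism, and we read (\ref{eq:prop}) as \textsc{prism} does: the goal must be reached almost surely under every scheduler, and a scheduler may use the whole history of the run.

We obtain matching upper and lower bounds in every fixed dimension. The table gives the results for qubits. Its last two columns are completeness results. The classes $\FF_3\subsetneq\FF_4\subsetneq\cdots$ are defined in Section~\ref{sec:fg}; the first of them, \textsc{tower}, already strictly contains all problems solvable in elementary time.

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
\ Qubits\ &\ $\mathsf{CNot}$, $H$, Pauli\ &\ The same with $T$\ &\ Arbitrary operations\ \\\hline
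$2$ & in \textsc{p} & \textsc{exptime} & $\FF_4$\\\hline
$3$ & in \textsc{p} & $\FF_4$ & $\FF_8$\\\hline
$n\geq3$ & in \textsc{p} & $\FF_{2^{n-1}}$ & $\FF_{2^n}$\\\hline
\end{tabular}
\end{center}

Our algorithm replaces the list of states by a list of subspaces, and we show that each dimension costs one level of the hierarchy. For the lower bounds we store $d-1$ numbers in the amplitudes of the register. Used as lossy counters, these would only reach level $d-1$. We gain the last level by making the scheduler supply the digits of a stored number, in such a way that a false digit never helps it.

Section~2 defines the model and states the two theorems. Section~3 develops the algorithm and the tools for the lower bounds. Section~4 constructs the hard protocols and completes the proofs. Section~5 lists open questions.

\paragraph{Previous and Related Work.}
The method of \cite{GNP05} was extended to general stabilizer protocols in \cite{GNP08,AGN14}. Arbitrary operations without nondeterminism are treated by the theory of quantum Markov chains \cite{FYY13}.

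The closest work is that of Li, Yu and Ying \cite{LYY14}. They proved that almost--sure termination is decidable when a scheduler is a sequence of actions fixed in advance, and Fu et al.\ \cite{Fu24} report an exponential--time procedure in that setting. Our lower bounds concern schedulers which react to outcomes. These were studied by Ying and Ying \cite{YY18}, who related the question for all schedulers to the joint spectral radius. Several questions about the existence of a \emph{successful} scheduler are undecidable \cite{BBA14,YY18}. We know of no earlier tight bounds for (\ref{eq:prop}) with arbitrary operations in any fixed dimension $d\geq2$.

We borrow several ideas. Propositions~\ref{prop:table} and~\ref{prop:01} adapt to our schedulers the finite unions of subspaces and the zero--one law of \cite{LYY14}; the latter goes back to \cite{HSP83}. Counting a descending chain level by level is familiar from bounds for Dickson's lemma \cite{FFSS11}. Schnoebelen \cite{Sch10} used weak computation of inverse fast--growing functions for lossy counter machines, and Schmitz \cite{Sch19} proved reachability in such machines $\FF_k$--complete for $k\geq3$ counters. Benedikt et al.\ \cite{BDSW17} encoded counter machines by algebraic non--vanishing conditions. Scaling a matrix until it is part of a measurement, and restarting after an unwanted outcome, are known devices \cite{EMG12,YS10}.

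\section{Preliminaries}

\subsection{Quantum Protocols}

We assume the basic notions of quantum computation \cite{NC00}. Matrix entries are written exactly, in a fixed number field closed under complex conjugation. The standard basis of $\mathbb{C}^d$ is $e_0,\ldots,e_{d-1}$. The support $\supp\rho$ of a positive semidefinite matrix is its range.

A \emph{protocol of dimension $d$} has a finite set $Q$ of \emph{locations}, which are the states of its classical control. It has an initial location $q_0$, an initial $d\times d$ density matrix $\rho_0$, and a location $\goal$ at which it stops. Every other location has a finite nonempty set of \emph{actions}. An action has finitely many \emph{outcomes} $o$, each with a target location $q_o$ and a finite list $\mathcal{K}_o$ of $d\times d$ Kraus operators, such that $\sum_o\sum_{K\in\mathcal{K}_o}K^\dagger K=I$. Put
\[
\E_o(\rho)=\sum_{K\in\mathcal{K}_o}K\rho K^\dagger,\qquad
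\E_o^{-1}(V)=\{\psi: K\psi\in V\text{ for all }K\in\mathcal{K}_o\},
\]
where $V$ is a subspace. In state $\rho$, outcome $o$ has probability $\tr\E_o(\rho)$, and it leads to $q_o$ with state proportional to $\E_o(\rho)$. This covers gates, measurements, coin tosses and unobserved noise. Note that
\begin{equation}\label{eq:supp}
\supp\E_o(\rho)\subseteq V\iff\supp\rho\subseteq\E_o^{-1}(V).
\end{equation}

An $n$--qubit \emph{Clifford+$T$ protocol} starts in $|0\ldots0\rangle$. Each of its actions either applies one of $\mathsf{CNot},H,T$ and the Pauli operators $\sigma_0,\ldots,\sigma_3$, or measures one qubit in the standard basis and branches on the result. Without $T$, every reachable state is a stabilizer state \cite{AG04}. For fixed $n$ the construction of \cite{GNP05} then gives a Markov decision process of linear size, on which (\ref{eq:prop}) can be checked in polynomial time.

\subsection{Probabilistic Model--Checking}

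A \emph{history} $h$ is a finite sequence of actions and outcomes. Applying the corresponding maps $\E_o$ to $\rho_0$ gives an unnormalized state $\rho_h$. A \emph{scheduler} chooses an available action after each history, and a history consistent with it has probability $\tr\rho_h$. Let $\pmin$ be the infimum, over all schedulers, of the probability of reaching $\goal$. Randomized schedulers are mixtures of deterministic ones and give the same infimum. The \emph{model--checking problem} is to decide whether $\pmin=1$. We write $\ell$ for the bit length of the protocol.

Requirements on quantum data fit this form. To demand that the final state lie in a subspace, measure that subspace at the end, and go to $\goal$ on success and to an endless loop on failure. To verify all inputs in a subspace at once, take $\rho_0$ proportional to its projector. This works because the failure probability under each scheduler is linear and nonnegative in $\rho_0$.

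\subsection{Fast--Growing Complexity}\label{sec:fg}

We follow \cite{Sch16}. With superscripts denoting iteration, let
\[
F_0(m)=m+1,\qquad F_{j+1}(m)=F_j^{m+1}(m).
\]
Thus $F_1(m)=2m+1$ and $F_2(m)=2^{m+1}(m+1)-1$. Each $F_j$ is strictly increasing, and $F_{j+1}(m)\geq F_j(m)>m$. For $d\geq3$ it follows that
\begin{equation}\label{eq:exp}
F_d(m+1)\geq F_{d-1}(F_d(m))\geq2^{F_d(m)}.
\end{equation}
For $j\geq2$, let $\mathcal{F}_j$ be the class of functions computable in time bounded by a fixed iterate of $F_j$. In particular $\mathcal{F}_2$ consists of the elementary functions. For $d\geq3$, the class $\FF_d$ consists of the problems decidable in time $F_d(p(\ell))$ for some $p\in\mathcal{F}_{d-1}$. It is closed under many--one reductions in $\mathcal{F}_{d-1}$, and hardness refers to these reductions. The hierarchy is strict \cite{Sch16}. For \textsc{exptime} we use polynomial--time reductions.

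\begin{theorem}\label{thm:dim}
The model--checking problem for protocols of dimension $d$ is \textsc{exptime}--complete for $d=2$, and $\FF_d$--complete for each fixed $d\geq3$. Hardness holds with rational matrices, a pure initial state, one Kraus operator per outcome, and the promise $\pmin\in\{0,1\}$.
\end{theorem}

\begin{theorem}\label{thm:ct}
The model--checking problem for $n$--qubit Clifford+$T$ protocols is \textsc{exptime}--complete for $n=2$, and $\FF_{2^{n-1}}$--complete for each fixed $n\geq3$. Hardness holds under the promise $\pmin\in\{0,1\}$.
\end{theorem}

Because of the promise, approximating $\pmin$ with additive error less than $\frac12$ is at least as hard.

\section{Fundamental Techniques}

\subsection{Tables of Subspaces}

Suppose that a scheduler may measure one qubit in either the standard or the diagonal basis. Let the results $|1\rangle$ and $|-\rangle$ lead to $\goal$, and the other results to an endless loop. The scheduler can avoid $\goal$ with certainty exactly on the two lines spanned by $|0\rangle$ and by $|+\rangle$. In general this set is a finite union of subspaces, which we compute from above.

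A \emph{table} assigns to each location $q$ a finite set $\X(q)$ of subspaces, called \emph{entries}. Initially $\X(\goal)$ contains only $\{0\}$, and every other $\X(q)$ consists of $\{0\}$ and $\mathbb{C}^d$. For $q\neq\goal$ let
\[
\Pre(q)=\Big\{\ \bigcap_{o\text{ outcome of }a}\E_o^{-1}(V_o)\ :\ a\text{ an action at }q,\ V_o\in\X(q_o)\Big\}.
\]
An entry $V\in\X(q)$ is \emph{justified} if it is contained in a member of $\Pre(q)$. A \emph{refinement} picks an unjustified entry $V$ at some $q\neq\goal$ and replaces it by all the subspaces $V\cap W$ with $W\in\Pre(q)$. The entries $\{0\}$ are never removed. The algorithm refines for as long as it can.

For positive semidefinite $\rho$, call $(q,\rho)$ \emph{safe} if some scheduler started there reaches $\goal$ with probability zero. Call it \emph{$t$--safe} if some scheduler reaches $\goal$ within $t$ steps with probability zero.

\begin{proposition}\label{prop:table}
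The algorithm stops after some number $t$ of refinements. For the final table, the following are equivalent:
(i) $\supp\rho\subseteq V$ for some $V\in\X(q)$;
(ii) $(q,\rho)$ is safe;
(iii) $(q,\rho)$ is $t$--safe.
\end{proposition}

\begin{proof}
A refinement replaces an entry by proper subspaces of it. If $n_j$ is the number of entries of dimension $j$, then $(n_d,\ldots,n_1)$ decreases lexicographically. So the algorithm stops.

Assume (i). The scheduler remembers an entry, initially $V$. It plays an action justifying that entry, and after outcome $o$ it remembers the corresponding $V_o$. By (\ref{eq:supp}), the remembered entry always contains the support of the state. The only entry at $\goal$ is $\{0\}$, so (ii) holds. Clearly (ii) implies (iii).

To get (i) from (iii), we show that after $r$ refinements every $r$--safe pair $(q,\rho)$ has its support inside an entry at $q$. This is true for $r=0$. Let $(q,\rho)$ be $(r+1)$--safe. It is then $r$--safe, so after $r$ refinements $\supp\rho$ lies in an entry $V$. Suppose that the next refinement replaces this entry. Take the first action of a scheduler witnessing $(r+1)$--safety. For each of its outcomes, $(q_o,\E_o(\rho))$ is $r$--safe, so $\supp\E_o(\rho)$ lies in some $V_o\in\X(q_o)$. By (\ref{eq:supp}), $\supp\rho$ lies in some $W\in\Pre(q)$, and hence in the new entry $V\cap W$.\qed
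\end{proof}

Let $R(q)$ be the span of the supports of the $\rho_h$, over all histories $h$ ending at $q$. These are the least subspaces with $\supp\rho_0\subseteq R(q_0)$ and $KR(q)\subseteq R(q_o)$ for all outcomes $o$ at $q$ and all $K\in\mathcal{K}_o$. We can compute them in polynomial time by adding independent vectors one at a time. At most $d|Q|$ vectors are added, and each is a column of $\rho_0$ multiplied by at most $d|Q|$ Kraus operators.

\begin{proposition}\label{prop:01}
We have $\pmin=1$ if and only if $R(q)\cap V=\{0\}$ for every $q$ and every entry $V\in\X(q)$ of the final table.
\end{proposition}

\begin{proof}
Let $\varphi$ be a unit vector in some $R(q)\cap V$, and let the scheduler $\tau$ witness that $(q,\varphi\varphi^\dagger)$ is safe. The probability that $\tau$ avoids $\goal$ for $r$ steps from $(q,\rho)$ has the form $\tr(A_r\rho)$, where $A_0\geq A_1\geq\cdots\geq0$. The limit $A$ of this sequence satisfies $\varphi^\dagger A\varphi=1$, so it does not vanish on $R(q)$. Hence $\tr(A\rho_h)>0$ for some history $h$ ending at $q$. A scheduler which plays the actions of $h$, and switches to $\tau$ if $h$ occurs, avoids $\goal$ with positive probability.

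Conversely, suppose that all the intersections are zero. By Proposition~\ref{prop:table}, no density matrix supported in $R(q)$ is $t$--safe at $q$. These matrices form a compact set. There are finitely many locations and finitely many schedulers for $t$ steps, and for each of them the probability of reaching $\goal$ is continuous in the state. All these probabilities are therefore at least some $\delta>0$. Every reachable state at $q$ is supported in $R(q)$, so any scheduler avoids $\goal$ for $rt$ steps with probability at most $(1-\delta)^r$.\qed
\end{proof}

\subsection{The Cost of Refinement}

Two facts keep the algorithm at level $d$. A refinement enlarges the table only polynomially, and the refinement of a line does not enlarge it at all.

\begin{proposition}\label{prop:time}
The model--checking problem is decidable in time $\ell^{O(|Q|)}$ for $d=2$, and in time $F_d(O(\ell))$ for each fixed $d\geq3$.
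\end{proposition}

\begin{proof}
Store subspaces by bases in reduced echelon form. Let the \emph{size} of a table be the maximum of its bit length, $\ell$ and $2$. The initial size is $O(\ell)$. By Proposition~\ref{prop:01} it suffices to bound the time needed to reach the final table.

A table of size $s$ gives at most $\ell s$ subspaces $\E_o^{-1}(V)$. Any intersection of these is already the intersection of at most $d$ of them. So there are at most $(\ell s+1)^d$ distinct intersections, each of polynomial bit length. We compute $\Pre(q)$ by treating the outcomes of each action in turn and discarding duplicates. Finding and performing a refinement thus takes time polynomial in $s$. The new size is at most $g(s)=s^c$, for a constant $c$.

\emph{The case $d\geq3$.} Define
\[
G_1(s)=s,\qquad G_j(s)=(G_{j-1}\circ g)^{s+1}(s)\quad(j\geq2).
\]
We claim that, starting from size at most $s$, any sequence of refinements of entries of dimension at most $j$ keeps the size at most $G_j(s)$. For $j=1$, each refinement just deletes a line. For $j\geq2$, the sequence creates no entry of dimension $j$, so it refines at most $s$ such entries. Each of these steps changes the size bound by one application of $g$. They cut the sequence into at most $s+1$ pieces, to which the claim for $j-1$ applies. This proves the claim.

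Now $G_2(s)=s^{c^{s+1}}$, so $G_2\circ g$ is bounded by a fixed iterate of $F_2$. If $j\geq3$ and $G_{j-1}\circ g\leq F_{j-1}^b$, then
\[
G_j(s)\leq F_{j-1}^{b(s+1)}(s)\leq F_j(b(s+1)),
\]
and hence $G_j\circ g$ is bounded by a fixed iterate of $F_j$. By induction, all tables have size at most some $G=F_d(O(\ell))$. No table occurs twice, so the total time is $2^{O(G)}$. This is $F_d(O(\ell))$ by (\ref{eq:exp}).

\emph{The case $d=2$.} New lines appear only when $\mathbb{C}^2$ is refined, which happens at most $|Q|$ times. If an intersection of subspaces of $\mathbb{C}^2$ is a line, then it equals one of them. So each new line is $K^{-1}(V)$ for a single Kraus operator $K$ and an existing entry $V$. Each such refinement therefore multiplies the number of entries by at most $\ell+1$. By induction, every line is the kernel of a row of a product of at most $|Q|$ Kraus operators, and has polynomial bit length. Altogether $\ell^{O(|Q|)}$ entries are created, and each refinement removes one.\qed
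\end{proof}

\subsection{Affine Games}

For the lower bounds we program protocols through a game between two players, Runner and Blocker. Runner stands for chance and Blocker for the scheduler.

An \emph{affine game} has $k$ rational variables $x,y_1,\ldots,y_{k-1}$, initially zero, and a finite control graph with an initial node. Each node other than $\goal$ is one of the following:
\begin{itemize}
\item an \emph{update} $u:=u$, $u:=0$, $u:=u\pm1$, $u:=2u$, $u:=u/2$ or $u:=u+w$, where $u$ and $w$ are distinct variables;
\item a \emph{choice} between two successors, made by Runner or by Blocker;
\item a \emph{test} $\mathbf{assert}\ x\neq0$, which ends the play if $x=0$.
\end{itemize}
Runner wins a play if it reaches $\goal$. Blocker wins all other plays, including infinite ones. A player \emph{wins the game} if that player has a winning strategy. We freely use sequences of updates, such as $x:=y_j$. For an integer $e=2e'+b\geq1$ with $b\in\{0,1\}$, the assignment $x:=x\pm e$ takes $O(1+\log e)$ updates, because $x\pm e=2((x\pm b)/2\pm e')$.

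We represent the variables by the quantum state proportional to
\[
(1,x,y_1,\ldots,y_{k-1})^{\top}\in\mathbb{C}^{k+1}.
\]
Each update acts on this vector as a rational matrix $M$ of norm at most $2$. To each node we attach one or two \emph{options}, each a list of pairs consisting of a matrix and a node. Here $v,v'$ are the successors of the node.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
\ Node &\ First option &\ Second option\\\hline
\ update &\ $(M,v)$ &\\\hline
\ Runner's choice &\ $(I,v),\ (I,v')$\ &\\\hline
\ Blocker's choice\ &\ $(I,v)$ &\ $(I,v')$\\\hline
\ test &\ $(I,v)$ &\ $(e_1e_1^\top,\goal)$\ \\\hline
\end{tabular}
\end{center}

A protocol \emph{implements} the game if it has a location for each node, starts at the initial node in state $e_0$, and lets the scheduler choose among the options at each node. Each option must be carried out by a block of actions, without loops or further scheduler choices, with three properties:
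\begin{enumerate}
\item For each pair $(M,v)$ in the option, one exit of the block leads to $v$ and applies the operator $\lambda M$, for a constant $\lambda\neq0$.
\item Every other exit is a \emph{restart}: it leads to the initial node in state $e_0$.
\item A restart has probability at least $\frac12$, whatever the state.
\end{enumerate}

\begin{proposition}\label{prop:game}
A protocol implementing a game has $\pmin=0$ if Blocker wins the game, and $\pmin=1$ if Runner wins it.
\end{proposition}

\begin{proof}
Between restarts, the protocol traces a path in the control graph, and its state represents the current values of the variables. The scheduler can reconstruct these values from the history.

Suppose that Blocker wins. The scheduler follows her strategy, afresh after each restart. At a test it takes the second option exactly when $x=0$. The exit to $\goal$ then has probability zero, so the protocol restarts. Thus $\goal$ is reached with probability zero.

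Suppose that Runner wins. The plays consistent with his strategy form a finitely branching tree without infinite paths. By K\"onig's lemma the tree is finite, say of depth $t$, and $x\neq0$ at all its tests. At each internal vertex, every option therefore has an exit of positive probability which leads to a child of that vertex or to $\goal$. Let $\eta>0$ be the least of these finitely many probabilities. After a restart, any scheduler reaches $\goal$ within $t$ blocks with probability at least $\eta^t$. From any node, it does so within $t+1$ blocks with probability at least $\eta^t/2$. Hence $\pmin=1$.\qed
\end{proof}

\begin{proposition}\label{prop:impl}
Fix $k\geq1$. From a game with $k$ variables one can construct, in polynomial time, an implementing protocol of dimension $k+1$ with one rational Kraus operator per outcome.
\end{proposition}

\begin{proof}
Each block is a single action. A pair $(M,v)$ gives an outcome with Kraus operator $M/3$ and target $v$. In every option $\sum M^\top M\leq4I$, so the rational matrix $C=I-\frac19\sum M^\top M$ satisfies $C\geq\frac59I$. Gaussian elimination writes $C$ as a sum of matrices $zz^\top$, with $z$ rational, multiplied by positive rational coefficients. Every positive rational is a sum of four rational squares, so $C=\sum_iz_iz_i^\top$ with rational vectors $z_i$. Add restart outcomes with Kraus operators $e_0z_i^\top$. For fixed $k$, only finitely many matrices occur in this construction.\qed
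\end{proof}

\subsection{Range Checks}

Write $[m]=\{0,\ldots,m-1\}$. We construct a small game in which Blocker wins exactly when $x$ belongs to a very large range $[m]$. A value outside the range may be a large integer, a negative integer or a fraction, and Runner must win in all three cases.

Define program fragments $P_j$, using the variables $x,y_1,\ldots,y_{j-1}$, as follows.
\[
\begin{array}{ll}
P_1: & \mathbf{assert}\ x\neq0;\\
& \text{Blocker chooses }x:=(x-1)/2\text{ or }x:=(x-2)/2.\\[2mm]
P_{j+1}:\quad & y_j:=0;\ P_j;\\
& \text{as long as Runner wishes, repeat }(P_j;\ y_j:=y_j+1);\\
& \text{Blocker chooses }x:=y_j\text{ or }x:=x.
\end{array}
\]
In $P_1$, Blocker names the last digit of $x$ in binary notation with digits $1$ and $2$. A wrong digit takes $x$ out of $\mathbb{N}$. The next proposition says that $P_j$ inverts $F_j$.

\begin{proposition}\label{prop:inv}
Let play enter $P_j$ with $x=a$ and arbitrary values of the other variables.
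\begin{enumerate}
\item[(a)] If $m\in\mathbb{N}$ and $a\notin[F_j(m)]$, then Runner can force play to leave $P_j$ with $x\notin[m]$.
\item[(b)] If $a\in\mathbb{N}$, then Blocker can ensure that, should play leave $P_j$, it does so with $x\in\mathbb{N}$ and $F_j(x)\leq a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $j=1$. In (a) we have $a\notin[2m+1]$, so the test is passed. If the final value of $x$ were in $[m]$, then $a\in\{2x+1,2x+2\}$ would be in $[2m+1]$. In (b), play ends at the test if $a=0$. Otherwise Blocker subtracts the digit with the parity of $a$, which gives $x\in\mathbb{N}$ and $2x+1\leq a$.

Assume both parts for $P_j$, and note that $P_j$ does not change $y_j$. For (a), let $a\notin[F_j^{m+1}(m)]$. Runner executes $P_j$ exactly $m+1$ times. By induction he can ensure that $x\notin[F_j^{m+1-i}(m)]$ after the $i$th execution. He ends with $x\notin[m]$ and $y_j=m$, so both of Blocker's choices give $x\notin[m]$.

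For (b), Blocker uses her strategy in every execution of $P_j$. Suppose that Runner leaves the loop after $i+1$ executions in all. Then $y_j=i$, and $x$ has a value $a'\in\mathbb{N}$ with $F_j^{i+1}(a')\leq a$. Blocker sets $x$ to $b=\min(i,a')$. Then
\[
F_{j+1}(b)=F_j^{b+1}(b)\leq F_j^{i+1}(a')\leq a,
\]
as required.\qed
\end{proof}

For $d\geq2$, let $\Range_d(N)$ consist of $N+1$ copies of $P_{d-1}$, then $N$ copies of $(\mathbf{assert}\ x\neq0;\ x:=x-1)$, and then $\goal$. It uses $d-1$ variables and, for fixed $d$, has $O(N)$ nodes.

\begin{proposition}\label{prop:range}
If play enters $\Range_d(N)$ with $x\in[F_d(N)]$, then Blocker wins. For every other value of $x$, Runner wins.
\end{proposition}

\begin{proof}
Recall that $F_d(N)=F_{d-1}^{N+1}(N)$. The final $N$ tests are all passed exactly when they are entered with $x\notin[N]$. If the initial value is outside $[F_d(N)]$, Runner achieves this by using Proposition~\ref{prop:inv}(a) in each copy of $P_{d-1}$. If it is inside, Blocker uses part (b). The final tests are then entered, if at all, with $x\in\mathbb{N}$ and $F_{d-1}^{N+1}(x)<F_{d-1}^{N+1}(N)$, so that $x\in[N]$.\qed
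\end{proof}

\section{Extremal Examples}

Proposition~\ref{prop:time} gives the upper bounds in Theorem~\ref{thm:dim}. By Propositions~\ref{prop:game} and~\ref{prop:impl}, the lower bounds follow once we have hard games with $d-1$ variables. We construct these first, and then implement them with Clifford+$T$ gates.

\subsection{Protocols on One Qubit}\label{sec:one}

A \emph{countdown game} has a finite directed graph with positive integer durations on its edges, an initial vertex and an initial value $c_0\in\mathbb{N}$. Numbers are written in binary. At a vertex with value $c>0$, player~1 picks a duration $e\leq c$ of some outgoing edge. Player~2 picks an outgoing edge of that duration, and play follows it with value $c-e$. Player~1 wins if the value reaches $0$, and loses if no move is possible before then. Deciding the winner is \textsc{exptime}--complete \cite[Theorem~4.5]{JLS08}.

Let $N$ be the bit length of $c_0$, so that $F_2(N)>c_0$. Our affine game has the single variable $x$ and begins with $x:=x+c_0$. At each vertex, Blocker does one of two things.
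\begin{itemize}
\item She stops, and play continues with $(\mathbf{assert}\ x\neq0;\ \goal)$.
\item She picks the duration $e$ of an outgoing edge. After $x:=x-e$, Runner either follows an outgoing edge of duration $e$ or enters $\Range_2(N)$.
\end{itemize}
This game has polynomial size. If player~1 wins, Blocker copies that strategy and stops when $x=0$. The value stays in $\{0,\ldots,c_0\}$, so she also wins any range check. If player~2 wins, Runner copies that strategy. Then $x$ is never $0$ at a vertex, so after finitely many rounds Blocker either stops with $x\neq0$ or makes $x$ negative. Runner wins in the first case by the test, and in the second by the range check. This proves Theorem~\ref{thm:dim} for $d=2$.

\subsection{Protocols in Higher Dimension}\label{sec:high}

Let $d\geq3$, and let $L$ be decided by a Turing machine in time $F_d(p(|w|))$, where $p\in\mathcal{F}_{d-1}$. Given $w$, put $m=\max(|w|,p(|w|))$ and $S=F_d(m)$. Minsky's simulation \cite{Min67} encodes the tapes as numbers of size $2^{O(S)}$, and stores these as exponents of primes in one counter. It gives a deterministic two--counter machine which starts with both counters zero, accepts exactly when $w\in L$, and keeps its counters below $2^{2^{O(S)}}$. By (\ref{eq:exp}), the counters are at most $F_d(N)$ for some $N=m+O(1)$.

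We turn this machine into a game with $d-1\geq2$ variables, keeping the counters in $x$ and $y_1$. An increment is an update. Acceptance leads to $\goal$ and rejection to an endless loop. At an instruction
\[
\text{if }u=0\text{ then go to }A\text{, else decrement }u\text{ and go to }B,
\]
Blocker makes one of two claims.
\begin{itemize}
\item She claims $u=0$. Runner either goes to $A$, or disputes the claim by entering $(x:=u;\ \mathbf{assert}\ x\neq0;\ \goal)$.
\item She claims $u>0$. After $u:=u-1$, Runner either goes to $B$, or disputes the claim by entering $(x:=u;\ \Range_d(N))$.
\end{itemize}
A dispute never returns to the simulation, so it may overwrite the counters.

Suppose that all earlier claims were true. Then Runner wins a dispute exactly when the current claim is false. For the first kind of claim this is immediate. For the second kind, a true claim gives $x\in[F_d(N)]$ and a false one gives $x=-1$, so Proposition~\ref{prop:range} applies.

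If $w\in L$, Runner wins by accepting true claims and disputing the first false one. If $w\notin L$, Blocker wins by making only true claims. The game can be written down in time polynomial in $|w|+N$, so the reduction belongs to $\mathcal{F}_{d-1}$. This completes the proof of Theorem~\ref{thm:dim}.

\subsection{Clifford+$T$ Protocols}

Fix $n\geq2$ and put $D=2^{n-1}$. We show that $n$--qubit Clifford+$T$ protocols have the complexity of general protocols of dimension $D$. The upper bound rests on the fact that a qubit which has just been measured is classical.

\begin{proposition}\label{prop:half}
An $n$--qubit Clifford+$T$ protocol can be converted, in exponential time, into a protocol of dimension $D$ with $O(|Q|)$ locations and the same $\pmin$.
\end{proposition}

\begin{proof}
Let $J_{i,b}:\mathbb{C}^D\to\mathbb{C}^{2D}$ insert a qubit in state $|b\rangle$ at position $i$. The new location $(q,i,b)$ with state $\psi$ represents the old location $q$ with state $J_{i,b}\psi$. We start at $(q_0,1,0)$ in state $e_0$, and identify all $(\goal,i,b)$ with $\goal$.

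If an infinite path of gate actions starts at $q$, the scheduler can follow it and avoid $\goal$. In that case make $(q,i,b)$ an endless loop. Otherwise all paths of gate actions from $q$ have length less than $|Q|$. Each such path ending at $\goal$ becomes an action which applies $I$ and goes to $\goal$. Each such path followed by a measurement, say of qubit $i'$, becomes an action with two outcomes $b'\in\{0,1\}$. If $U$ is the product of the gates on the path, outcome $b'$ has Kraus operator $J_{i',b'}^\dagger UJ_{i,b}$. Its target is $(q',i',b')$, where $q'$ is the target of that measurement result.

Gates reveal nothing to the scheduler. Its choices between two measurements therefore amount to the choice of one path, and $\pmin$ is unchanged. There are at most exponentially many paths, and all entries lie in $\mathbb{Q}(e^{i\pi/4})$.\qed
\end{proof}

For the lower bound we use a theorem of Giles and Selinger \cite{GS13}: every $2^n\times2^n$ unitary matrix with entries in $\mathbb{Z}[1/\sqrt2,i]$ and determinant $1$ is implemented exactly by a Clifford+$T$ circuit on $n$ qubits, without ancillas. Up to a global phase, such a circuit can be written with $\mathsf{CNot}$, $H$ and $T$.

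\begin{proposition}\label{prop:circ}
From a game with $D-1$ variables one can construct, in polynomial time, an $n$--qubit Clifford+$T$ protocol which implements it on the subspace $|0\rangle\otimes\mathbb{C}^D$.
\end{proposition}

\begin{proof}
Call a $D\times D$ matrix $M$ \emph{realizable} if some sequence of gates and measurements of the first qubit maps $|0\rangle\otimes\psi$ to $\lambda|0\rangle\otimes M\psi$ when all results are $0$, for a constant $\lambda\neq0$. Products and nonzero multiples of realizable matrices are realizable.

If $U$ is a real orthogonal $2D\times2D$ matrix over $\mathbb{Z}[1/\sqrt2]$, its upper left $D\times D$ block is realizable. Indeed, negating the last column if necessary makes $\det U=1$ and leaves that block unchanged. We then apply the circuit for $U$ and measure the first qubit.

Identify $e_j$ with $|0\rangle\otimes e_j$, and put $f=|1\rangle\otimes e_0$. Let $H_j$ act as the Hadamard matrix on the pair $(e_j,f)$ and fix the other basis vectors. The following operations on the coordinates of $\psi$ are realizable.
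\begin{itemize}
\item \emph{Negating $\psi_j$}, by a diagonal matrix, and \emph{setting it to zero}, by exchanging $e_j$ and $f$.
\item \emph{Dividing $\psi_j$ by $\sqrt2$}, by $H_j$. Doing this to all the other coordinates instead realizes \emph{multiplying $\psi_j$ by $\sqrt2$}.
\item \emph{Adding $\psi_i$ to $\psi_j$}, for $i\neq j$. The upper left block of $H_jH_i$ acts as
\[
(\psi_i,\psi_j)\mapsto(\psi_i/\sqrt2,\ \psi_j/\sqrt2+\psi_i/2).
\]
If we first divide $\psi_j$ by $\sqrt2$, the result is $(\psi_i/\sqrt2,\ (\psi_i+\psi_j)/2)$. We then rescale both coordinates.
\end{itemize}
Every update matrix is a product of these operations, and so is $e_1e_1^\top$.

To restart, the protocol measures every qubit, applies $\sigma_1$ to those with result $1$, and goes to the initial node. Each block begins by applying $H$ to the first qubit and measuring it, with a restart on result $1$. For an option with one pair $(M,v)$, the block then realizes $M$ and goes to $v$, again restarting on any result $1$. For Runner's choice, it applies $H$ to the first qubit once more, measures it, resets it to $|0\rangle$, and branches on the result. These blocks have the three required properties, and their size is bounded for fixed $n$.\qed
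\end{proof}

Propositions~\ref{prop:game} and~\ref{prop:circ}, applied to the games of Sections~\ref{sec:one} and~\ref{sec:high} with $d=D$, give the lower bounds in Theorem~\ref{thm:ct}. For the upper bounds we combine Propositions~\ref{prop:half} and~\ref{prop:time}. When $n\geq3$, the running time is $F_D(2^{\ell^{O(1)}})$, so the problem is in $\FF_D$. When $n=2$, it is $(2^{\ell^{O(1)}})^{O(|Q|)}=2^{\ell^{O(1)}}$. This proves Theorem~\ref{thm:ct}.

Both theorems also hold for the question whether $\pmin>0$. Hardness follows from the promise. For the upper bounds, there are only finitely many schedulers for $t$ steps, so Proposition~\ref{prop:table} shows that $\pmin=0$ exactly when $\supp\rho_0$ lies in an entry of the final $\X(q_0)$.

\section{Challenges and Future Prospects}

\paragraph{Classical Coins.}
In Theorem~\ref{thm:ct} all randomness comes from measuring the $n$ qubits. If a protocol may also toss classical coins between gates, the proof of Proposition~\ref{prop:half} no longer applies. For $n\geq3$ the problem is then $\FF_{2^{n-1}}$--hard and belongs to $\FF_{2^n}$. We do not know its exact level.

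\paragraph{Other Gate Sets.}
Proposition~\ref{prop:half} works for any finite gate set with algebraic entries. Proposition~\ref{prop:circ} needs exact synthesis, because an approximation does not preserve events of probability zero. It would be interesting to know which other gates can take the place of $T$.

\paragraph{Practical Protocols.}
Our lower bounds concern the worst case, and the hard protocols are artificial. We have not implemented the algorithm. Its cost is governed by the size of the table, so it would be useful to find conditions on protocols which keep the table small.

\section{Conclusions}

We have classified the almost--sure correctness problem of \cite{GNP05} for arbitrary quantum operations in every fixed dimension $d\geq2$, and for Clifford+$T$ protocols on every fixed number $n\geq2$ of qubits. Subspaces can replace the finite set of states, at the cost of exactly one level of the fast--growing hierarchy per dimension from $d=3$ onwards. This cost applies to every verification method. In particular, once the $T$ gate is allowed on three qubits, no translation computable in elementary time can turn all protocols into finite \textsc{prism} models while preserving property (\ref{eq:prop}).

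\end{document}
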